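\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\F{\mathbb F}
\newcommand\Ex{\mathsf{E}}
\newcommand\Cost{\operatorname{Cost}}
\newcommand\cost{\mathsf{c}}

\numberwithin{equation}{section}
\newtheoremstyle{numfirst}{9pt}{9pt}{\slshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}}
\theoremstyle{numfirst}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}
\newtheorem{cor}[equation]{Corollary.}

\begin{document}

\title[Additive spanners and cost]{On additive spanners and the cost of
virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An additive spanner of a Cayley graph is a spanning subgraph in which distances
increase by at most a constant. Let $C_*(\Gamma)$ be the infimum of half the
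expected degree over all invariant random additive spanners of all Cayley graphs
of $\Gamma$. It is at least the cost of $\Gamma$. Benjamini asked whether
equality holds for the free product $C_3*C_3$, whose cost is $4/3$. We show that
it does not: $C_*(C_3*C_3)\ge 3/2$.

More generally, there is an explicit gap between the two invariants for every
infinite, finitely generated, virtually free group with finite abelianization
and without involutions. For odd $p\ge3$, our bound determines $C_*(C_p*C_p)$ up
to an error of $1/(p^2-p)$. The method also applies to Fuchsian groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Additive spanners}
Let $\Gamma$ be an infinite group with unit element $e$, and let
$S\not\ni e$ be a finite, symmetric generating set. The \emph{Cayley graph}
$X=X(\Gamma,S)$ has the edges $[g,gs]$, where $g\in\Gamma$ and $s\in S$. We write
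$d_S$ for its metric. A subgraph $H$ with vertex set $\Gamma$ is an
\emph{additive $L$-spanner} if
$$
d_H(x,y)\le d_S(x,y)+L\quad\text{for all }x,y\in\Gamma .
$$
An \emph{invariant additive spanner} is a random subgraph whose law is invariant
under left multiplication, and which is almost surely an additive $L$-spanner for
some non-random $L<\infty$. Its number of edges per vertex is
$$
\cost(H)=\tfrac12\,\Ex\deg_H(e).
$$
Following {\sc Benjamini}~\cite{Be}, we define
$$
C_*(\Gamma)=\inf_S\,\inf_H\,\cost(H),
$$
where $H$ ranges over the invariant additive spanners of $X(\Gamma,S)$. Neither
the size of $S$, nor the length of its elements, nor the error $L$ is bounded in
this infimum.

\subsection{Cost}
If one only requires that $H$ is an invariant, connected random graph on
$\Gamma$, then the infimum of $\cost(H)$ is the \emph{cost} of the group, in the
sense of Levitt and Gaboriau. Hence $\Cost(\Gamma)\le C_*(\Gamma)$.

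Suppose that $\Gamma$ has a subgroup $N$ of finite index $n$ which is a finitely
generated free group or the fundamental group of a closed orientable surface,
with Euler characteristic $\chi(N)<0$. By the results of
{\sc Gaboriau}~\cite{Ga1},
\begin{equation}\label{eq:cost}
\Cost(\Gamma)=1+\frac{|\chi(N)|}{n}\,.
\end{equation}
For a free group, the standard Cayley tree shows that $C_*$ equals the cost. It
is natural to ask whether a suitable choice of generators achieves the same for
a virtually free group.

The test case considered in \cite[\S5]{Be} is the free product $C_3*C_3$ of two
cyclic groups of order three. Its cost is $4/3$. With the standard generators,
no edge can be omitted from an invariant additive spanner, so that $\cost(H)=2$.
Another generating set allows $\cost(H)=5/3$. It is also reported there that for
each fixed $S$, the infimum over $H$ is strictly larger than $4/3$. The argument
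is by compactness and gives no control as $S$ varies, and the question whether
$C_*(C_3*C_3)=4/3$ is left open.

\subsection{Main results}
The answer is negative.

\begin{thm}\label{thm:C3}
Every invariant additive spanner of every Cayley graph of $C_3*C_3$ has expected
degree at least $3$. Thus
$$
C_*(C_3*C_3)\ge\tfrac32>\tfrac43=\Cost(C_3*C_3).
$$
\end{thm}

This is a special case of the following, where $b_1(\Gamma)$ denotes the
dimension of the space of homomorphisms $\Gamma\to\R$.

\begin{thm}\label{thm:main}
Let $N$ be a finitely generated free group or the fundamental group of a closed
orientable surface, with $\chi(N)<0$. If $N$ is a subgroup of odd index $n\ge3$
in $\Gamma$, then
$$
C_*(\Gamma)\ge 1+\frac{|\chi(N)|-b_1(\Gamma)}{n-1}\,.
$$
\end{thm}

The subgroup need not be normal. When $\Gamma$ has finite abelianization, the
bound is \eqref{eq:cost} with $n-1$ in the place of $n$.

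The closest earlier bound that is uniform in $S$ concerns fundamental groups of
closed orientable hyperbolic $3$-manifolds with $b_1\ge4$. For those,
$C_*\ge1+\lfloor b_1/2\rfloor$, see \cite[\S5]{Be}. From that argument we borrow
the idea of using a linear functional on homology to single out the steps of
maximal speed. It cannot be applied as it stands, since $C_3*C_3$ has no real
homology. We use the homology of $N$, and the new difficulty is that fast paths
may run in different cosets of $N$.

\begin{cor}\label{cor:Cp}
For odd $p\ge3$, the group $C_p*C_p$ has cost $2-2/p$, while
$$
2-\frac1{p-1}\le C_*(C_p*C_p)\le 2-\frac1p\,.
$$
\end{cor}

\begin{proof}
Let $a,b$ generate the two factors, and map both to $1\in\Z/p\Z$. The kernel $N$
is free, with $\chi(N)=2-p$. This gives the cost and the lower bound.

For the upper bound we use the construction given in \cite{Be} for $p=3$. Let
$A=\langle a\rangle$ and $S=(A\setminus\{e\})\cup AbA\cup Ab^{-1}A$. Each coset
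$gA$ spans a complete graph and is completely joined to $2p$ other cosets. Choose
a representative in each coset, uniformly and independently. Keep all edges
between representatives, and join each remaining vertex to its own
representative. This is an additive $2$-spanner with $\cost(H)=(p+p-1)/p$.
\end{proof}

\begin{cor}\label{cor:vfree}
Let $\Gamma$ be an infinite, finitely generated, virtually free group with finite
abelianization and without elements of order two. Then
$C_*(\Gamma)>\Cost(\Gamma)$.
\end{cor}

\begin{proof}
We can write $\Gamma$ as the fundamental group of a finite graph of finite
groups. The least common multiple $n$ of their orders is odd. There is an action
of $\Gamma$ on $n$ points in which all vertex groups act freely, see
{\sc Serre}~\cite[II.2.6]{Se}. It is necessarily transitive, and a point
stabilizer $N$ is free of index $n$. Since $\Gamma$ does not map onto $\Z$, we
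have $n>1$. For the same reason $N$ has rank at least two, because an infinite
virtually cyclic group without involutions maps onto $\Z$. Now compare
Theorem~\ref{thm:main} with \eqref{eq:cost}.
\end{proof}

\begin{cor}\label{cor:triangle}
For odd $p\ge5$, the triangle group
$\Gamma=\langle a,b\mid a^p,b^p,(ab)^p\rangle$ satisfies
$C_*(\Gamma)\ge 2-\frac2{p-1}>2-\frac3p=\Cost(\Gamma)$.
\end{cor}

\begin{proof}
The kernel of $a,b\mapsto1\in\Z/p\Z$ is the fundamental group of a closed
orientable surface with Euler characteristic $3-p$.
\end{proof}

On passing to a subgroup of finite index, $\Cost-1$ is multiplied by the index.
This fails for $C_*-1$.

\begin{cor}\label{cor:index}
The modular group $C_2*C_3$ satisfies $C_*-1=\Cost-1=1/6$, while its subgroup
$C_3*C_3$ of index two satisfies $C_*-1\ge1/2$.
\end{cor}

\begin{proof}
Use the construction of Corollary~\ref{cor:Cp} with $a$ of order three and $b$ of
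order two. Each coset now has three neighbours, so that $\cost(H)=7/6$. This is
the cost of $C_2*C_3$.
\end{proof}

Section~\ref{sec:proofs} contains the proofs of the two theorems. In
\S\ref{ssec:cycles} we express $\cost(H)-1$ through the dimension of the space of
square summable cycles of $H$. In \S\ref{ssec:height} we construct a
$1$-Lipschitz function $f$ on $X$. Because $n$ is odd, at most a proportion
$1-1/n$ of the edges with a given label can have slope $\pm1$ for $f$. On the
other hand, $H$ must contain many lines consisting of such edges
(\S\ref{ssec:lines}), and these lines alone carry a large space of cycles
(\S\ref{ssec:rank}). The two estimates are compared in \S\ref{ssec:end}.
Section~\ref{sec:final} lists what remains open.

\section{Proofs of the two theorems}\label{sec:proofs}

Let $\Gamma$, $N$ and $n$ be as in Theorem~\ref{thm:main}. We fix $S$ and an
invariant additive spanner $H$ of $X=X(\Gamma,S)$ with error $L$. Constants may
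depend on all these data. The standard presentation of $N$ has $b$ generators and
$r\in\{0,1\}$ relators, so that
$$
H_1(N;\Z)=\Z^b\quad\text{and}\quad|\chi(N)|=b-1-r .
$$
The graph $X$ is Gromov hyperbolic.

An involution in $\Gamma$ would fix one of the $n$ cosets of $N$, which is
impossible as $N$ is torsion-free. Thus we can choose $S^+\subset S$ containing
exactly one of $s\ne s^{-1}$ for each $s\in S$. Every edge is uniquely of the
form $[g,gs]$ with $s\in S^+$. We orient it from $g$ to $gs$ and call $s$ its
\emph{label}. The edges with a given label form one orbit of $\Gamma$ and $n$
orbits of $N$.

\subsection{Square summable cycles}\label{ssec:cycles}
Let $N$ act on a probability space $\Omega$, preserving the measure, and freely
on a set $E$, with finitely many orbits. An equivariant random closed subspace
$V\subset\ell^2(E)$ with orthogonal projection $P_V$ has the dimension
$$
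\dim V=\sum_{x\in N\backslash E}\Ex\,\langle P_V\delta_x,\delta_x\rangle .
$$
This is the von Neumann dimension over $L^\infty(\Omega)\rtimes N$; compare with
{\sc Gaboriau}~\cite{Ga2}, where it is used to bound the cost. It is monotone and
subadditive, and every bounded equivariant operator $T$ satisfies
\begin{equation}\label{eq:ranknullity}
\dim V=\dim(V\cap\ker T)+\dim\overline{TV}.
\end{equation}
All dimensions below refer to $N$.

Let $\partial\delta_{[g,gs]}=\delta_{gs}-\delta_g$. For a subgraph $K$ of $X$, let
$Z(K)$ be the space of square summable functions on the edges of $X$ which are
supported in $K$ and annihilated by $\partial$. Since $H$ is connected and
infinite, $\partial$ maps the square summable functions on its edges onto a dense
subspace of $\ell^2(\Gamma)$. Therefore \eqref{eq:ranknullity} gives
\begin{equation}\label{eq:excess}
\dim Z(H)=n\,\bigl(\cost(H)-1\bigr).
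\end{equation}

\begin{lem}\label{lem:upper}
Let $X_0$ be a non-random, $N$-invariant subgraph of $X$ which omits at least one
edge of each label. Then
$$
\dim Z(H\cap X_0)\le(n-1)\bigl(\cost(H)-1\bigr).
$$
\end{lem}

\begin{proof}
The law of $H$ is invariant under the whole of $\Gamma$. Hence
$\Ex\langle P_{Z(H)}\delta_x,\delta_x\rangle$ has the same value $\mu(s)$ at all
edges $x$ with label $s$. By \eqref{eq:excess}, $\sum_{s\in S^+}\mu(s)=\cost(H)-1$.
The corresponding quantity for the subspace $Z(H\cap X_0)$ is at most $\mu(s)$,
and it vanishes on at least one of the $n$ orbits with label $s$.
\end{proof}

\subsection{A height function}\label{ssec:height}
Choose representatives for the cosets $Ng$, including $e$, and write each
$g\in\Gamma$ as $\nu(g)\in N$ times a representative. Let $\pi(g)\in\R^b$ be the
homology class $[\nu(g)]$. Then $\pi(\gamma g)=[\gamma]+\pi(g)$ for $\gamma\in N$.
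In particular, $\pi$ is Lipschitz.

Let $Q$ be the directed multigraph on the $n$ cosets which has an edge from $Ng$
to $Ngs$ for each $s\in S$. A walk $w$ in $Q$ lifts to a path in $X$, say from
$x$ to $y$. Its \emph{displacement} $[w]=\pi(y)-\pi(x)$ does not depend on the
lift. We write $|w|$ for its length. If $w$ is closed, then $y=\gamma x$ with
$\gamma\in N$ and $[\gamma]=[w]$.

A \emph{circuit} is a closed walk $c$ of positive length without repeated
vertices, and its \emph{velocity} is $[c]/|c|$. The steps of any walk can be
partitioned into circuits and one walk of length less than $n$. Let
$B\subset\R^b$ be the convex hull of the velocities of the finitely many circuits
(the unit ball of the stable norm). It is symmetric and spans $\R^b$, so that $0$
is an interior point.

For a linear functional $\varphi$ on $\R^b$, put
$$
t_\varphi(x)=\sum_{Ng}\varphi\bigl(\pi(gx)-\pi(g)\bigr),\qquad x\in\Gamma .
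$$
Right multiplication permutes the cosets, so that $t_\varphi$ is a homomorphism
$\Gamma\to\R$, the \emph{transfer} of $\varphi$. Thus the space
$U=\{\varphi:t_\varphi=0\}$ has dimension
\begin{equation}\label{eq:m}
m\ge b-b_1(\Gamma).
\end{equation}
If $m\le1$, then Theorem~\ref{thm:main} claims no more than $\cost(H)\ge1$, which
follows from \eqref{eq:excess}. From now on, $m\ge2$.

We fix a vertex $\varphi$ of the $m$-dimensional polytope
$\{\varphi\in U:\varphi\le1\text{ on }B\}$. At a vertex, $m$ linearly independent
constraints hold with equality. Hence $B$ has linearly independent vertices
$v_1,\dots,v_m$ with
$$
\varphi(v_1)=\dots=\varphi(v_m)=1 .
$$
Let $I_k\neq\emptyset$ be the set of vertices of $Q$ that lie on a circuit with
velocity $v_k$.

The \emph{loss} of a walk, and of each of its lifts, is
$\lambda(w)=|w|-\varphi([w])$. It is additive under concatenation and
non-negative on closed walks. Therefore
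$$
\theta(i,j)=\min\{\lambda(w):w\text{ is a walk from }i\text{ to }j\}
$$
exists, and $\theta(i,i)=0$.

A \emph{tour} of \emph{type} $k\in\{2,\dots,m\}$ is a tuple $(k;i,j,i')$ with
$i,i'\in I_1$ and $j\in I_k$. We regard it as an arc from $i$ to $i'$ in an
auxiliary directed multigraph on $I_1$, and give it the weight
$\theta(i,j)+\theta(j,i')$.

\begin{lem}\label{lem:LP}
There are $q:I_1\to\R$ and $\kappa_2,\dots,\kappa_m\in\R$ such that every tour
satisfies
\begin{equation}\label{eq:dual}
\theta(i,j)+\theta(j,i')\ge\kappa_k+q(i')-q(i),
\end{equation}
and such that each type occurs in a directed cycle of tours for all of which
equality holds.
\end{lem}

\begin{proof}
Minimize the total weight over the non-negative circulations in the auxiliary
graph that give total flow $1$ to the tours of each type. The feasible set is
compact, and it is non-empty because of the loops $(k;i,j,i)$. An optimal
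solution of the dual linear program consists of numbers $q(i)$ and $\kappa_k$
satisfying \eqref{eq:dual}. By complementary slackness, equality holds on the
support of an optimal circulation. That support contains every type and is a
union of directed cycles.
\end{proof}

We call a tour \emph{exact} if equality holds in \eqref{eq:dual}. Now define
$$
\bar q(j)=\min_{i\in I_1}\bigl(q(i)+\theta(i,j)\bigr)
\quad\text{and}\quad
f(g)=\varphi\bigl(\pi(g)\bigr)+\bar q(Ng),\qquad g\in\Gamma.
$$
Along a lift of a walk $w$ from $i$ to $j$, the increment of $f$ is
\begin{equation}\label{eq:increment}
|w|-\lambda(w)+\bar q(j)-\bar q(i)\le|w| .
\end{equation}
Thus $f$ is $1$-Lipschitz, and its increments are $N$-invariant. A path is
\emph{ascending} if $f$ increases by $1$ at each step. Ascending paths are
geodesics of $X$. They lie in the $N$-invariant subgraph $X_f$ formed by the
edges $[x,y]$ with $|f(x)-f(y)|=1$.

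\begin{lem}\label{lem:f}
\emph{(a)} The graph $X_f$ omits at least one edge of each label.\\[3pt]
\emph{(b)} Circuits with velocity $v_k$ lift to ascending paths.\\[3pt]
\emph{(c)} If $(k;i,j,i')$ is exact, then every walk from $i$ to $j$ with loss
$\theta(i,j)$ lifts to an ascending path.
\end{lem}

\begin{proof}
(a) In the sum over all cosets, the values of $\bar q$ cancel, and
\begin{equation}\label{eq:parity}
\sum_{Ng}\bigl(f(gs)-f(g)\bigr)=t_\varphi(s)=0 .
\end{equation}
The number of terms is odd, so that they cannot all be $\pm1$.

(b) These circuits have loss $0$, and equality holds in \eqref{eq:increment}.

(c) Compare the equality for the given tour with \eqref{eq:dual} for the tours
$(k;i'',j,i')$, where $i''\in I_1$. We see that the minimum which defines
$\bar q(j)$ is attained at $i$. Since $\bar q(i)\le q(i)$, we get
$\bar q(j)-\bar q(i)\ge\theta(i,j)$. Again, equality holds in
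\eqref{eq:increment}.
\end{proof}

\subsection{Ascending lines in the spanner}\label{ssec:lines}
We first note that a long walk whose speed and direction are close to $v_k$ has
to pass through $I_k$.

\begin{lem}\label{lem:visit}
For every $C$ there is $\ell_0$ with the following property. If $\ell\ge\ell_0$,
then every walk $w$ with $|w|\le\ell+C$ and $\|[w]-\ell v_k\|\le C$ visits $I_k$.
\end{lem}

\begin{proof}
Since $v_k$ is a vertex of $B$ and $0$ is an interior point, there are a linear
functional $\psi$ and $0<\varepsilon<1$ such that $\psi(v_k)=1$, while
$\psi\le1-\varepsilon$ at all other velocities of circuits. If $w$ avoids $I_k$,
then its partition into circuits gives
$\psi([w])\le(1-\varepsilon)|w|+O(1)$. For large $\ell$, this contradicts
$\psi([w])\ge\ell-O(1)$.
\end{proof}

It is explained in \cite[\S4]{Be} that invariance forces an additive spanner of a
hyperbolic group to contain geodesic lines. We need more, namely lines that are
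ascending for the one function $f$.

\begin{pro}\label{pro:lines}
There is a constant $D$, and for each $k\in\{2,\dots,m\}$ there are
$g_k,h_k\in N$, such that the following hold.\\[3pt]
\emph{(a)} The classes $[g_k]$ and $[h_k]$ are positive multiples of $v_1$ and
$v_k$, respectively.\\[3pt]
\emph{(b)} Almost surely, for every $\gamma\in N$, the graph $H$ contains a
two-way infinite ascending path that passes within distance $D$ of all the points
$\gamma g_k^{-j}$ and $\gamma h_k^{\,j}$, $j\ge0$.
\end{pro}

\begin{proof}
Fix $k$. By Lemma~\ref{lem:LP}, there is a cycle of exact tours
$(k_t;i_t,j_t,i_{t+1})$, with $t$ taken modulo some $u\ge1$, such that $k_1=k$.
For each $t$, choose
\begin{itemize}
\item a circuit $c_t$ based at $i_t$ with velocity $v_1$,
\item a circuit $c'_t$ based at $j_t$ with velocity $v_{k_t}$,
\item walks of minimal loss, $w_t$ from $i_t$ to $j_t$ and $w'_t$ from $j_t$ to
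$i_{t+1}$.
\end{itemize}
Let $\Lambda$ be a lift of the two-way infinite walk
$\cdots c_1c_1\,w_1\,c'_1c'_1\cdots$. It is ascending by Lemma~\ref{lem:f}.

\smallskip\noindent
\emph{Step 1: a test path.} For a large integer $M$, consider the closed walk
$$
W_M=\bigl(c_1^M\,w_1\,(c'_1)^M\,w'_1\bigr)\cdots
    \bigl(c_u^M\,w_u\,(c'_u)^M\,w'_u\bigr).
$$
We call the powers of circuits its \emph{runs}. For $R\ge1$, let $\Pi$ be the
lift of $W_M^R$ whose first copy of $w_1$ coincides with the one in $\Lambda$. It
consists of $R$ periods, which are the translates of the first one by
$\gamma_M^{\,j}$, $0\le j<R$, for an element $\gamma_M\in N$. The runs have loss
$0$ and the tours are exact, whence
\begin{equation}\label{eq:modelloss}
\lambda(\Pi)=\sum_{t=1}^{uR}\kappa_{k_t}.
\end{equation}

All steps of $\Pi$ outside the copies of the $w'_t$ are ascending. Let
$J=|w'_1|+\dots+|w'_u|$ and $M\ge4J$. Along a subpath of length $\ell$, the
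function $f$ increases by at least $\ell-2J(\ell/M+2)\ge\ell/2-4J$. Thus $\Pi$ is
a quasi-geodesic with constants independent of $M$ and $R$.

\smallskip\noindent
\emph{Step 2: its substitute in $H$.} Fix a realization of $H$, and let $P$ be a
shortest path in $H$ with the same endpoints as $\Pi$. The two paths have the
same displacement, and $|P|\le|\Pi|+L$. Therefore
\begin{equation}\label{eq:Ploss}
\lambda(P)\le\lambda(\Pi)+L .
\end{equation}
The length of each subpath of $P$ exceeds the $d_S$-distance between its
endpoints by at most $L$. We now use the stability of quasi-geodesics in
hyperbolic spaces, see {\sc Bridson and Haefliger}~\cite[III.H.1.7]{BH}. It
allows us to assign to the vertices of $\Pi$, in a weakly order preserving way,
vertices of $P$ at distance at most $D_0$. The constant $D_0$ does not depend on
$M$, $R$ or the realization.

In the middle of each run of $\Pi$, take $M_0$ consecutive copies of its circuit.
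They have some length $\ell\ge M_0$ and displacement $\ell v$, where $v$ is the
velocity of that circuit. The corresponding piece of $P$ has length at most
$\ell+2D_0+L$ and displacement $\ell v+O(D_0)$. By Lemma~\ref{lem:visit}, we can
fix $M_0$, independently of $M$ and $R$, such that this piece visits a coset in
$I_1$ or in $I_{k_t}$, according to the run.

For all large $M$, we thus find vertices $x_1,y_1,\dots,x_{uR},y_{uR}$ in this
order on $P$, such that
$$
Nx_t\in I_1\quad\text{and}\quad Ny_t\in I_{k_t}\,.
$$
Each of them lies within a fixed distance $D_1$ of the midpoint of its run.

\smallskip\noindent
\emph{Step 3: most transitions are ascending.} For $1\le t<uR$, let
$$
\sigma_t=\lambda\bigl(P[x_t,y_t]\bigr)+\lambda\bigl(P[y_t,x_{t+1}]\bigr)
         -\kappa_{k_t}-q(Nx_{t+1})+q(Nx_t).
$$
By \eqref{eq:dual}, $\sigma_t\ge0$. When we sum over $t$, the values of $q$
telescope. The two remaining end pieces of $P$ have loss at least
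$\min_{i,j}\theta(i,j)$. Hence \eqref{eq:modelloss} and \eqref{eq:Ploss} show
that $\sum_t\sigma_t$ is bounded by a constant.

For fixed $M$, the pieces $P[x_t,x_{t+1}]$ have bounded length, so that the
$\sigma_t$ range in a fixed finite set. Consequently, at most $C_M$ of them are
non-zero, where $C_M$ depends neither on $R$ nor on the realization.

If $\sigma_t=0$, then the tour $(k_t;Nx_t,Ny_t,Nx_{t+1})$ is exact and
$P[x_t,y_t]$ has minimal loss. This tour may differ from the one followed by
$\Pi$, but Lemma~\ref{lem:f}(c) applies to every exact tour. So $P[x_t,y_t]$ is
ascending.

\smallskip\noindent
\emph{Step 4: averaging.} Let $a_M$ and $a'_M$ be the midpoints of the first two
runs of $\Pi$. They lie on $\Lambda$ and tend to its two ends as $M\to\infty$.
Let $\mathcal A_M$ be the set of subgraphs of $X$ that contain an ascending path
from the $D_1$-ball around $a_M$ to the $D_1$-ball around $a'_M$.

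By Step 3, we have $\gamma_M^{-j}H\in\mathcal A_M$ for all but at most $C_M+1$ of
the indices $0\le j<R$. These $R$ events have the same probability. Letting
$R\to\infty$, we find that $H\in\mathcal A_M$ almost surely, for all large $M$.

The paths obtained in this way are geodesics. They are therefore at uniformly
bounded Hausdorff distance from the segments $\Lambda[a_M,a'_M]$. Since $X$ is
locally finite, a subsequence converges to a two-way infinite ascending path in
$H$, whose Hausdorff distance from $\Lambda$ is bounded by a non-random constant.

Let $x$ and $y$ be the endpoints of the copy of $w_1$ in $\Lambda$. Define
$g_k,h_k\in N$ by requiring that the lift of $c_1$ at $x$ ends at $g_kx$, and
that the lift of $c'_1$ at $y$ ends at $h_ky$. Then (a) holds, and $\Lambda$
contains $g_k^{-j}x$ and $h_k^{\,j}y$ for all $j\ge0$. This proves (b) for
$\gamma=e$. The general case follows by invariance.
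\end{proof}

\subsection{From lines to cycles}\label{ssec:rank}
The next lemma is a known consequence of the approximation theorem of
{\sc L\"uck}~\cite{Lu}, which we use in the following form. Let $\mathsf M$ be a
matrix over $\Z N$, and let $(N_j)$ be a decreasing sequence of normal subgroups
of finite index with trivial intersection. Then the von Neumann dimension of the
$\ell^2$-kernel of $\mathsf M$ is the limit of the dimensions of its kernels over
$\Q[N/N_j]$, divided by $[N:N_j]$. For the reduction modulo a prime used below,
compare with {\sc Bergeron, Linnell, L\"uck and Sauer}~\cite{BLLS}.

\begin{lem}\label{lem:inj}
Let $\mathsf M$ be a matrix over $\Z N$ with $d$ rows. Suppose that the rows of
$\zeta(\mathsf M)$ are linearly independent for some homomorphism
$\zeta:N\to\mathbb C^\times$. Then right multiplication by $\mathsf M$ is
injective on $\ell^2(N)^d$.
\end{lem}

\begin{proof}
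After abelianization, some $d\times d$ minor of $\mathsf M$ is a non-zero Laurent
polynomial in $b$ variables. It vanishes at a proportion $O(1/a)$ of the
characters of $(\Z/a\Z)^b$. Write this group as $N/N_1$. Then the rank of
$\mathsf M$ over $\Q[N/N_1]$, divided by the index, is at least $d-O(1/a)$.

Choose a prime $p$ such that the rank over $\F_p[N/N_1]$ is the same. The group
$N_1$ is free or a surface group, hence residually a finite $p$-group. Its
derived $p$-series $(N_j)$ thus consists of normal subgroups of $N$ of finite
index with trivial intersection.

All composition factors of the $N_1$-module $\F_p[N_1/N_j]$ are trivial. Inducing
to $N$, we get a filtration of $\F_p[N/N_j]$ whose factors are $[N_1:N_j]$ copies
of $\F_p[N/N_1]$. The rank of a block triangular matrix is at least the sum of
the ranks of its diagonal blocks. Therefore the normalized rank of $\mathsf M$
over $\F_p[N/N_j]$, and a fortiori over $\Q[N/N_j]$, is at least $d-O(1/a)$ for
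all $j$. By the approximation theorem, the $\ell^2$-kernel has dimension
$O(1/a)$. Now let $a\to\infty$.
\end{proof}

Let $Y$ be the Cayley graph of $N$ for its $b$ standard generators. For $g\in N$,
let $\nabla g\in(\Z N)^b$ be the $1$-chain of a fixed path in $Y$ from $e$ to $g$,
that is, a vector of Fox derivatives. Its augmentation is $[g]$. We write
elements of $\ell^2(N)$ as formal sums $\sum_\gamma\alpha(\gamma)\gamma$, and put
$$
Z_k=\bigl\{(\alpha,\beta)\in\ell^2(N)^2:\alpha(g_k-1)+\beta(h_k-1)=0\bigr\}.
$$
These are the square summable cycles of the graph $F_k$ on $N$ with the edges
$[\gamma,\gamma g_k]$ and $[\gamma,\gamma h_k]$. By \eqref{eq:ranknullity},
$\dim Z_k\ge1$. We map $Z_k$ into the cycles of $Y$ by
$$
T_k(\alpha,\beta)=\alpha\,\nabla g_k+\beta\,\nabla h_k\,.
$$

\begin{lem}\label{lem:indep}
The closure $V$ of $\;T_2Z_2+\dots+T_mZ_m$ has dimension at least $m-1$.
\end{lem}

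\begin{proof}
Let $\epsilon_2,\dots,\epsilon_m$ be the standard basis of $(\Z N)^{m-1}$, and
let $\mathsf M$ be the matrix with the $2(m-1)$ rows
$$
\bigl(\nabla g_k\,,\,(g_k-1)\epsilon_k\bigr)\quad\text{and}\quad
\bigl(\nabla h_k\,,\,(h_k-1)\epsilon_k\bigr),\qquad k=2,\dots,m .
$$
Its $\ell^2$-kernel is the kernel of $\sum_kT_k$ on $\bigoplus_kZ_k$. By
\eqref{eq:ranknullity}, it is enough to show that this kernel is zero.

Consider $\zeta(\gamma)=\exp\bigl(\tau\,\varphi([\gamma])\bigr)$, where $\tau>0$.
Then $\zeta(g_k),\zeta(h_k)\ne1$. The rows of $\zeta(\mathsf M)$ are linearly
independent if the $m-1$ vectors
$$
\tau\left(\frac{\zeta(\nabla g_k)}{\zeta(g_k)-1}
         -\frac{\zeta(\nabla h_k)}{\zeta(h_k)-1}\right)\in\R^b
$$
are. As $\tau\to0$, these converge to the vectors $v_1-v_k$, by
Proposition~\ref{pro:lines}(a) and because $\varphi(v_1)=\varphi(v_k)=1$. The
limits are linearly independent, so that Lemma~\ref{lem:inj} applies with any
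small $\tau$.
\end{proof}

\begin{pro}\label{pro:lower}
The graph $K=H\cap X_f$ satisfies $\;\dim Z(K)\ge m-1-r$.
\end{pro}

\begin{proof}
The lines of Proposition~\ref{pro:lines} need not meet each other. We connect
them by adding a sparse set of edges.

Fix an integer $M$. For each $k$ and each left coset of $\langle g_k\rangle$ or
$\langle h_k\rangle$ in $N$, mark every $M$-th element. The offsets are uniform,
and independent of each other and of $H$. Let $K^+$ be obtained from $K$ by
adding all edges of $X$ in the balls of radius $D$ around the marked elements.
This is an $N$-invariant random subgraph. Each edge is added with probability
$O(1/M)$. Applying \eqref{eq:ranknullity} to the restriction of cycles to the
added edges, we get
\begin{equation}\label{eq:plus}
\dim Z(K)\ge\dim Z(K^+)-O(1/M).
\end{equation}

Fix a realization and an index $k$. For each $\gamma\in N$, choose a line
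$\Lambda_\gamma\subset K$ as in Proposition~\ref{pro:lines}(b), and a vertex
$z_\gamma$ on it within distance $D$ of $\gamma$.

One of the points $\gamma g_k^{-j}$, $0\le j<M$, is marked, and both
$\Lambda_\gamma$ and $\Lambda_{\gamma g_k}$ enter the $D$-ball around it. The
lines are geodesics, so that $z_\gamma$ and $z_{\gamma g_k}$ are joined in $K^+$
by a path whose length is bounded independently of $\gamma$. The same holds for
$z_\gamma$ and $z_{\gamma h_k}$, using the points $\gamma h_k^{\,j}$,
$1\le j\le M$. Replace each edge of $F_k$ by the corresponding path. These paths
have bounded length and bounded overlap, so that we obtain a bounded linear map
$$
\Phi_k:Z_k\to Z(K^+).
$$

Next, extend $\nu:\Gamma\to N$ to an $N$-equivariant map $X\to Y$ that sends
edges to paths. It induces a bounded operator $\nu_*$ on square summable
$1$-chains. Let $V_0$ be the closed span of the translates of the relator cycle
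in $Y$, with $V_0=0$ if $N$ is free. Then $\dim V_0\le r$. We claim that
\begin{equation}\label{eq:homotopy}
\nu_*\Phi_kz-T_kz\in V_0\quad\text{for all }z\in Z_k\,.
\end{equation}
To see this, join each $\gamma$ to $\nu(z_\gamma)$ by a path of bounded length in
$Y$. The two images of an edge of $F_k$, together with the joining paths at its
endpoints, form a loop of bounded length. As a chain, this loop is a signed sum
of boundedly many relator cycles at bounded distance. Sum these loops with the
coefficients of $z$. The result lies in $V_0$, and the joining paths cancel
because $z$ is a cycle. This proves \eqref{eq:homotopy}.

Thus $V$ is almost surely contained in the closure of $\nu_*Z(K^+)+V_0$. This
inclusion no longer involves the chosen lines, so that they did not have to be
chosen measurably or equivariantly. By Lemma~\ref{lem:indep},
$$
m-1\le\dim V\le\dim Z(K^+)+r .
$$
The proposition follows from \eqref{eq:plus} as $M\to\infty$.
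\end{proof}

\subsection{Proof of Theorems \ref{thm:C3} and \ref{thm:main}}\label{ssec:end}
By Lemma~\ref{lem:f}(a), we can apply Lemma~\ref{lem:upper} with $X_0=X_f$.
Together with Proposition~\ref{pro:lower} and \eqref{eq:m}, this yields
$$
(n-1)\bigl(\cost(H)-1\bigr)\ge\dim Z(H\cap X_f)\ge m-1-r
\ge|\chi(N)|-b_1(\Gamma).
$$
None of the constants depending on $S$ or $L$ appears in this inequality, and
Theorem~\ref{thm:main} is proved.

For $C_3*C_3$, let $N$ be the kernel of the homomorphism that maps a generator of
each factor to $1\in\Z/3\Z$. It is free of rank two. With $n=3$, $|\chi(N)|=1$
and $b_1(\Gamma)=0$, we obtain $\cost(H)\ge3/2$. This is
Theorem~\ref{thm:C3}.\qed

\section{Final remarks}\label{sec:final}

\subsection{The exact value}
We have not determined $C_*(C_3*C_3)$. It lies between $3/2$ and $5/3$, and we
expect that the upper bound of Corollary~\ref{cor:Cp} is sharp for every odd $p$.
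Lemma~\ref{lem:upper} loses something, since it ignores that deleting the edges
outside $X_0$ also lowers the diagonal entries of the projection at the edges
that remain.

\subsection{The role of the Cayley graph}
The group $C_3*C_3$ acts on the $3$-regular tree, freely on the edges and with
two orbits of vertices. This tree accounts for the cost $4/3$. There is no
analogue of \eqref{eq:parity} on it, because adding a constant to $f$ on one of
the two orbits changes the sum of the slopes. The proof thus rests on the fact
that $\Gamma$ is transitive on the vertices of $X$.

\subsection{Involutions}
Corollary~\ref{cor:index} shows that the index in Theorem~\ref{thm:main} cannot
be allowed to be even. More generally, choosing one representative in each coset
of a vertex stabilizer gives $C_*(\Gamma)=\Cost(\Gamma)$ whenever $\Gamma$ acts
vertex-transitively and with finite stabilizers on a locally finite tree. We do
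not know whether these are the only virtually free groups for which equality
holds. For example, our argument does not cover $C_4*C_4$.

\end{document}
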